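\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The pairs of Ritz values of a normal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
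\maketitle

\begin{abstract}
For an arbitrary normal matrix $A$, we determine which pairs $\mu_1,\mu_2$ are the eigenvalues of a $2$-by-$2$ compression of $A$. Two interior points of the numerical range $W(A)$ form such a pair unless they are excluded by an explicit condition at a corner or at a side of $W(A)$. Dela Rosa and Woerdeman found the convex hull of the admissible $\mu_2$, for fixed $\mu_1$, when no eigenvalue is interior to $W(A)$. We find this hull without their hypothesis, identify the matrices for which their formula holds, and show that the hull is not a polygon whenever the formula fails.
\end{abstract}

\noindent\textbf{AMS classification:} 15A18, 15A29, 15A60, 47A12, 47A20.

\noindent\textbf{Keywords:} Ritz values; normal matrices; compressions; numerical range; interlacing.

\section{Introduction}

Let $A\in\C^{n\times n}$, $n\geq2$, and let $V\in\C^{n\times k}$ be an isometry. The eigenvalues of the \textit{compression} $V^*AV$, counted with multiplicity, form a $k$-\textit{Ritz set} of $A$. They lie in the \textit{numerical range} $W(A)=\{x^*Ax:\|x\|=1\}$. Deciding which $k$ points of $W(A)$ arise in this way is the inverse field of values problem with $k$ Ritz values \cite{U,CH}. For Hermitian matrices it is solved by Cauchy interlacing and its converse \cite{FP}. For normal matrices there are results on $k=n-1$ \cite{Ma,CH}, on normal compressions \cite{FP,HMP}, and on compressions to Krylov subspaces \cite{Bu,Me}.

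Throughout, $A$ is normal with eigenvalues $\lambda_1,\ldots,\lambda_n$, listed with multiplicity. We put
\[
\cB_A(\mu_1):=\{\mu_2\in\C:\ \{\mu_1,\mu_2\}\text{ is a $2$-Ritz set of }A\},\qquad Q_i:=\conv\{\lambda_j:j\neq i\}.
\]
Carden and Hansen \cite[Theorem 4]{CH} showed that if $n=3$ and $\mu_1\in\Int W(A)$, then the only point of $\cB_A(\mu_1)$ is the isogonal conjugate of $\mu_1$ in the triangle $W(A)$. For general $n$, let $\cR_A(\mu_1)$ be the convex hull of
\begin{itemize}
\item the eigenvalues $\lambda_j$ for which $\mu_1\in Q_j$, and
\item the isogonal conjugates of $\mu_1$ in the triangles of eigenvalues that have $\mu_1$ as an interior point.
\end{itemize}
Dela Rosa and Woerdeman, who define this polygon case by case, proved in \cite[Theorem 1.1]{DW} that
\begin{equation}\label{dw}
\conv[\cB_A(\mu_1)]=\cR_A(\mu_1)
\end{equation}
provided that no eigenvalue is interior to $W(A)$. They gave a numerical example in which \eqref{dw} fails, and posed the case of interior eigenvalues as an open problem. Their later paper \cite{DW2} treats continuity in $\mu_1$. Even under their hypothesis, \eqref{dw} does not determine $\cB_A(\mu_1)$, which need not be convex.

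Our aim is to determine the set $\cB_A(\mu_1)$ itself, for every normal matrix. The answer consists of two obstructions. An \textit{affine function} will always mean a real-valued function $x+\ii y\mapsto px+qy+r$.

\begin{definition}\label{defcorner}
The eigenvalue $\lambda_i$ \textit{blocks} $(\mu_1,\mu_2)$ if there are affine functions $g,h$ and a complex polynomial $\ell$ of degree at most one such that
\[
g(\mu_1)\leq0,\qquad h(\mu_2)\leq0,\qquad g(\lambda_i)=h(\lambda_i)=\ell(\lambda_i)=-1,
\]
and the matrix $L(z):=\begin{bmatrix}g(z)&\ell(z)\\ \overline{\ell(z)}&h(z)\end{bmatrix}$ is positive definite at $z=\lambda_j$ for all $j\neq i$.
\end{definition}

Only a corner of $W(A)$ can block. The curve $gh=|\ell|^2$ is then a hyperbola, possibly degenerate, with $\lambda_i$ on one branch and all other eigenvalues inside the other branch.

Call $[\lambda_1,\lambda_2]$ a \textit{simple side} of $W(A)$ if $\lambda_1\neq\lambda_2$ and $\lambda_3,\ldots,\lambda_n$ lie in one open half-plane bounded by the line through $\lambda_1,\lambda_2$. For $z$ in that half-plane, let $\alpha(z)$ and $\beta(z)$ be the angles of the triangle $\conv\{\lambda_1,\lambda_2,z\}$ at $\lambda_1$ and $\lambda_2$. Given $\mu_1,\mu_2$ in the half-plane, put
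\[
a_m=\cot\alpha(\mu_m),\quad b_m=\cot\beta(\mu_m),\quad \xi_j=\cot\alpha(\lambda_j),\quad \eta_j=\cot\beta(\lambda_j),
\]
and, for $j,k\geq3$ and $\theta\in[0,1]$,
\begin{align*}
P_{jk}&=\theta(a_1-\xi_j)(a_2-\xi_k)+(1-\theta)(b_1-\eta_j)(b_2-\eta_k),\\
R_{jk}&=\theta(\xi_j+\ii)(\xi_k-\ii)+(1-\theta)(\eta_j-\ii)(\eta_k+\ii),\qquad F_j=P_{jj}-R_{jj}.
\end{align*}

\begin{definition}\label{defside}
The simple side $[\lambda_1,\lambda_2]$ \textit{blocks} $(\mu_1,\mu_2)$ if the sets
\[
J_\alpha=\{j\geq3:\alpha(\lambda_j)\leq\alpha(\mu_1)+\alpha(\mu_2)\},\qquad
J_\beta=\{j\geq3:\beta(\lambda_j)\leq\beta(\mu_1)+\beta(\mu_2)\}
\]
are disjoint and, for each $j\in J_\alpha$ and $k\in J_\beta$, some $\theta\in[0,1]$ satisfies
\begin{equation}\label{sideineq}
F_j,\ F_k,\ P_{jk},\ P_{kj}>0\quad\text{and}\quad |R_{jk}|<\sqrt{F_jF_k}+\sqrt{P_{jk}P_{kj}}.
\end{equation}
The other simple sides are treated by relabelling the eigenvalues.
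\end{definition}

\begin{theorem}\label{main}
Let $A\in\C^{n\times n}$ be normal and let $\mu_1,\mu_2\in W(A)$.
\begin{enumerate}
\item[(i)] If $\mu_1\in\partial W(A)$, then $\cB_A(\mu_1)=\conv\{\lambda_j:\mu_1\in Q_j\}=\cR_A(\mu_1)$.
\item[(ii)] If $\mu_1,\mu_2\in\Int W(A)$, then $\mu_2\in\cB_A(\mu_1)$ if and only if no corner and no simple side of $W(A)$ blocks $(\mu_1,\mu_2)$.
\end{enumerate}
\end{theorem}

Since being a $2$-Ritz set is symmetric in $\mu_1$ and $\mu_2$, the theorem decides every pair. Part (i) is a consequence of interlacing, and part (ii) is the main result. Both tests in (ii) are convex problems: Definition \ref{defcorner} is a system of $2$-by-$2$ linear matrix inequalities, and the solutions $\theta$ of \eqref{sideineq} form an interval.

The next two theorems answer the question about interior eigenvalues raised in \cite{DW}.

\begin{theorem}\label{hull}
Let $A$ be normal, $\mu_1\in\Int W(A)$ and $\mu\in W(A)$. Then $\mu\in\conv[\cB_A(\mu_1)]$ if and only if no corner blocks $(\mu_1,\mu)$ and $\conv\{\mu,\lambda_i,\lambda_j\}$ meets $\cR_A(\mu_1)$ for all $i\neq j$.
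\end{theorem}

\begin{theorem}\label{polygon}
Let $A$ be normal.
\begin{enumerate}
\item[(i)] Formula \eqref{dw} holds for all $\mu_1\in W(A)$ if and only if no eigenvalue in $\Int W(A)$ is an extreme point of one of $Q_1,\ldots,Q_n$.
\item[(ii)] If \eqref{dw} fails for some $\mu_1\in W(A)$, then $\conv[\cB_A(\mu_1)]$ has infinitely many extreme points.
\end{enumerate}
\end{theorem}

Following \cite{HMP,DW}, we write $\cB_A(\mu_1)$ as a union of convex sets indexed by the convex weights $t$ of $\mu_1$. A point $\mu_2$ outside this union is separated from each of these sets by a line, but the line depends on $t$. The key observation is that, for a line through an eigenvalue, separation is governed by a \textit{linear} inequality in $t$ (Lemma \ref{pivot}). A connectedness argument then shows that one corner or one side accounts for all $t$.

\section{Preliminaries}

We may assume $A=\diag(\lambda_1,\ldots,\lambda_n)$. Ritz sets and the two definitions above are preserved by similarities of the plane, including reflections. We write $X\succ0$ and $X\succeq0$ for positive definiteness and semidefiniteness, and $h_j$ for $h(\lambda_j)$.

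By Schur's theorem, $\mu_2\in\cB_A(\mu_1)$ if and only if there are nonzero $u,v\in\C^n$ with $v^*u=v^*Au=0$ and $u^*(A-\mu_1I)u=v^*(A-\mu_2I)v=0$. In terms of
\begin{equation}\label{Xj}
X_j=\begin{bmatrix}t_j&c_j\\ \overline{c_j}&s_j\end{bmatrix}
:=\begin{bmatrix}u_j\\ v_j\end{bmatrix}\begin{bmatrix}u_j\\ v_j\end{bmatrix}^*,
\end{equation}
these conditions are linear:
\begin{equation}\label{lin}
\sum_jt_j(\lambda_j-\mu_1)=0,\qquad \sum_js_j(\lambda_j-\mu_2)=0,\qquad \sum_jc_j=\sum_jc_j\lambda_j=0.
\end{equation}
We use the letters $t_j,s_j,c_j$ also for the entries of general Hermitian matrices $X_j$.

Let
\[
\cC=\cC(\mu_1):=\Big\{t\in\R^n:\ t_j\geq0,\ \sum_jt_j=1,\ \sum_jt_j\lambda_j=\mu_1\Big\}.
\]
For $t\in\cC$, let $\sqrt t$ be the entrywise square root, and put
\[
\cV_t:=\{\sqrt t,A\sqrt t\}^\perp,\qquad \cB(t):=\{v^*Av:\ v\in\cV_t,\ \|v\|=1\}.
\]
Thus $v\in\cV_t$ exactly when the numbers $c_j=\sqrt{t_j}\,\overline{v_j}$ satisfy the last two equations in \eqref{lin}. Each $\cB(t)$ is compact, and convex by the Toeplitz--Hausdorff theorem. As in \cite[Propositions 2.2 and 2.5]{DW}, moving the phases of $u$ to $v$ gives
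\begin{equation}\label{union}
\cB_A(\mu_1)=\bigcup_{t\in\cC}\cB(t),\qquad\text{and}\qquad \lambda_j\in\cB(t)\ \text{ if }t_j=0.
\end{equation}
The set of pairs $(t,v)$ with $t\in\cC$, $v\in\cV_t$ and $\|v\|=1$ is compact. Hence $\cB_A(\mu_1)$ is compact, and for each affine $h$,
\begin{equation}\label{open}
\{t\in\cC:\ h>0\text{ on }\cB(t)\}\ \text{ is open in }\cC.
\end{equation}

If $\mu$ has barycentric coordinates $r_1,r_2,r_3>0$ in a triangle $\conv\{z_1,z_2,z_3\}$, its \textit{isogonal conjugate} $w$ has barycentric coordinates proportional to
\begin{equation}\label{isog}
|z_2-z_3|^2/r_1,\qquad |z_3-z_1|^2/r_2,\qquad |z_1-z_2|^2/r_3.
\end{equation}
At each vertex, the rays to $\mu$ and $w$ are mirror images in the angle bisector. By \eqref{union} and the theorem of Carden and Hansen, the points that generate $\cR_A(\mu_1)$ lie in $\cB_A(\mu_1)$. Therefore $\cR_A(\mu_1)\subseteq\conv[\cB_A(\mu_1)]$ for every normal $A$.

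Call $\rho\in\R^n$ an \textit{exchange vector} if $\rho\neq0$, $\sum_j\rho_j=\sum_j\rho_j\lambda_j=0$, and $\rho_j\geq0$ for all $j\geq3$.

\begin{lemma}\label{exchange}
If $n\geq3$ and there is no exchange vector, then $[\lambda_1,\lambda_2]$ is a simple side.
\end{lemma}
\begin{proof}
If $\lambda_1=\lambda_2$, then $e_1-e_2$ is an exchange vector. If $\lambda_1\neq\lambda_2$ and $[\lambda_1,\lambda_2]$ is not a simple side, then a convex combination of $\lambda_3,\ldots,\lambda_n$ equals a real affine combination of $\lambda_1,\lambda_2$. Subtracting the coefficients gives an exchange vector.
\end{proof}

\section{Cases for $\mu_1$}

We first treat $\mu_1\in\partial W(A)$, which includes the case of collinear eigenvalues. The argument is close to that in \cite[Section 3]{DW}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take a supporting line of $W(A)$ at $\mu_1$, and write $A=A'\oplus A''$, where $A'$ contains the eigenvalues on this line. We may assume that these are real numbers $\lambda_1\leq\cdots\leq\lambda_m$. For $m\geq2$, the interlacing theorem and its converse \cite{FP} say that two points of $[\lambda_1,\lambda_m]$ form a $2$-Ritz set of $A'$ exactly when the larger is at least $\lambda_2$ and the smaller is at most $\lambda_{m-1}$. Hence
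\[
\cB_{A'}(\mu_1)=\conv\{\lambda_j:\ j\leq m,\ \mu_1\in Q_j\};
\]
for $m=1$ both sides are empty. Every $t\in\cC$ vanishes at the indices $j>m$, so these entries of $v\in\cV_t$ are unconstrained. Since $\cB_{A'}(\mu_1)$ is convex, \eqref{union} gives $\cB_A(\mu_1)=\conv[\cB_{A'}(\mu_1)\cup W(A'')]$. Finally, $\mu_1\in Q_j$ for all $j>m$, and $\mu_1$ is interior to no triangle of eigenvalues.
\end{proof}

For an interior point we enlarge $\cC$ to the convex set
\[
\Delta:=\Big\{t\in\R^n:\ t_j\geq0\text{ for }j\geq3,\ \sum_jt_j=1,\ \sum_jt_j\lambda_j=\mu_1\Big\}.
\]

\begin{lemma}\label{two}
Let $\mu_1\in\Int W(A)$ lie outside $Q_1\cup Q_2$. Then $[\lambda_1,\lambda_2]$ is a simple side, and $\mu_1$ is interior to $\conv\{\lambda_1,\lambda_2,\lambda_j\}$ for every $j\geq3$. If $r^{(j)}\in\R^n$ is its vector of weights in that triangle, then $\cC=\conv\{r^{(3)},\ldots,r^{(n)}\}$.
\end{lemma}
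\begin{proof}
By hypothesis $t_1,t_2>0$ on $\cC$. Thus $\cC$ is nonempty, open and closed in $\Delta$, and so $\cC=\Delta$. In particular $\Delta$ is bounded. There is therefore no exchange vector, and the side is simple. Let $y$ denote the distance from its line. The map $t\mapsto(t_3,\ldots,t_n)$ identifies $\Delta$ with the simplex given by $t_j\geq0$ and $\sum_{j\geq3}t_jy(\lambda_j)=y(\mu_1)$. Its vertices correspond to the vectors $r^{(j)}$ of barycentric coordinates. These lie in $\cC$, so their entries in positions $1,2,j$ are positive.
\end{proof}

\section{$\mu_2\notin\cB_A(\mu_1)$: the obstruction at a corner}

\begin{lemma}\label{certificate}
Let $\mu_1\notin Q_i$. Let $g,h,\ell$ take the value $-1$ at $\lambda_i$, with $g(\mu_1)\leq0$ and $L(\lambda_j)\succeq0$ for $j\neq i$. Then $h\geq0$ on $\cB_A(\mu_1)$, and $h>0$ there if $L(\lambda_j)\succ0$ for all $j\neq i$. In particular, if $\lambda_i$ blocks a pair $(\mu_1,\mu_2)$, then $\mu_2\notin\conv[\cB_A(\mu_1)\cup Q_i]$.
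\end{lemma}
\begin{proof}
Let $\mu\in\cB_A(\mu_1)$, with vectors $u,v$ as in Section 2. Since $\mu_1\notin Q_i$, we have $u_i\neq0$. If $v_i=0$, then $\mu\in Q_i$ and the assertion about $h(\mu)$ is clear. Otherwise rescale $u$ and $v$ separately so that $u_i=1$ and $v_i=-1$. By \eqref{lin},
\[
g(\mu_1)\|u\|^2+h(\mu)\|v\|^2=\sum_j\big[g(\lambda_j)|u_j|^2+2\re(\ell(\lambda_j)u_j\overline{v_j})+h(\lambda_j)|v_j|^2\big].
\]
The $i$th term is zero and the others are nonnegative. In the definite case one of them is positive, because $u\perp v$. For the last assertion, note that Definition \ref{defcorner} makes $g$ and $h$ positive on $Q_i$, which forces $\mu_1\notin Q_i$.
\end{proof}

The converse turns a separation that depends on $t$ into a single certificate.

\begin{proposition}\label{corner}
Let $\mu_1\in\Int W(A)$ and $\mu_2\in W(A)\setminus\{\lambda_i\}$. Suppose that for each $t\in\cC$ some affine function vanishes at $\mu_2$ and is positive on $\cB(t)\cup Q_i$. Then $\lambda_i$ blocks $(\mu_1,\mu_2)$.
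\end{proposition}
\begin{proof}
Each of these affine functions is negative at $\lambda_i$, since $\mu_2\in W(A)\setminus\{\lambda_i\}$. By \eqref{union}, $t_i>0$ on $\cC$. Thus neither $\mu_1$ nor $\mu_2$ lies in $Q_i\cup\{\lambda_i\}$.

Let $\mathcal L$ be the real vector space of triples $(g,h,\ell)$ with $g(\mu_1)=h(\mu_2)=0$, and let $\mathcal L_0$ be the subspace on which $g(\lambda_i)=h(\lambda_i)=\ell(\lambda_i)$. If a triple in $\mathcal L_0$ has $L(\lambda_j)\succ0$ for all $j\neq i$, then $g(\lambda_i)<0$, and a positive multiple of the triple shows that $\lambda_i$ blocks.

Suppose there is no such triple. Separating a subspace from an open convex cone, we obtain $X_j\succeq0$ $(j\neq i)$, not all zero, such that
\[
\sum_{j\neq i}\big[t_jg(\lambda_j)+s_jh(\lambda_j)+2\re(c_j\ell(\lambda_j))\big]=0\quad\text{on }\mathcal L_0.
\]
As a functional on $\mathcal L$, this sum is a linear combination of the functionals that define $\mathcal L_0$. Hence there are $t_i,s_i\in\R$ and $c_i\in\C$ with
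\begin{equation}\label{trace}
t_i+s_i+2\re c_i=0
\end{equation}
for which the sum over all $j$ vanishes on $\mathcal L$. This says that \eqref{lin} holds.

Choose an affine $g$ that vanishes at $\mu_1$ and is positive on $Q_i$, hence negative at $\lambda_i$. From $\sum_jt_jg(\lambda_j)=0$ we see that $t_i\geq0$, with equality only if every $t_j$ is zero. The same holds for $s_i$. Therefore $t_i+s_i>0$, and so $c_i\neq0$ by \eqref{trace}. Then $c_j\neq0$ for some $j\neq i$, which gives $t_j,s_j>0$ and hence $t_i,s_i>0$. Multiply all $X_j$ by one positive number so that $t\in\cC$.

Put $v_j=\overline{c_j}/\sqrt{t_j}$ when $t_j>0$, and $v_j=0$ otherwise. Then $0\neq v\in\cV_t$ and $|v_j|^2\leq s_j$ for $j\neq i$. By \eqref{trace}, $|c_i|^2\geq(t_i+s_i)^2/4\geq t_is_i$, so $|v_i|^2\geq s_i$. The function $h$ that the hypothesis provides for this $t$ now satisfies
\[
0<\sum_jh_j|v_j|^2\leq\sum_jh_js_j=0,
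\]
a contradiction.
\end{proof}

\section{$\mu_2\notin\cB_A(\mu_1)$: the obstruction at a side}

In this section we assume only the following, which can be arranged by a similarity whenever $[\lambda_1,\lambda_2]$ is a simple side and $\mu_1,\mu_2\in\Int W(A)$.
\begin{enumerate}
\item[(A1)] $\lambda_1=0$ and $\lambda_2=1$.
\item[(A2)] $\lambda_3,\ldots,\lambda_n,\mu_1,\mu_2$ lie in the open upper half-plane.
\end{enumerate}
Let $u,v\in\C^{n-2}$ have entries indexed by $3,\ldots,n$, and define $X_3,\ldots,X_n$ by \eqref{Xj}. There are unique Hermitian $X_1,X_2$ for which \eqref{lin} holds. Consider the condition
\begin{equation}\tag{S}\label{S}
\text{for all nonzero }u,v\in\C^{n-2},\quad X_1\succ0\ \text{ or }\ X_2\succ0.
\end{equation}
It implies $\mu_2\notin\cB_A(\mu_1)$. Indeed, by (A2) the vectors $u,v$ of a $2$-Ritz set cannot be supported on $\{1,2\}$, and their matrices $X_1,X_2$ are singular.

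We have $\lambda_j=(\xi_j+\ii)\im\lambda_j$ and $1-\lambda_j=(\eta_j-\ii)\im\lambda_j$. For the rest of this section we absorb the factor $\sqrt{\im\lambda_j}$ into $u_j$ and $v_j$. With $D_j=\diag(u_j,v_j)$, the solution of \eqref{lin} is then
\begin{equation}\label{X12}
X_2=\sum_{j\geq3}D_jG(\xi_j)D_j^*,\qquad X_1=\sum_{j\geq3}D_jG'(\eta_j)D_j^*,
\end{equation}
where
\[
G(\xi)=\begin{bmatrix}a_1&-\ii\\ \ii&a_2\end{bmatrix}-\xi E,\qquad
G'(\eta)=\begin{bmatrix}b_1&\ii\\ -\ii&b_2\end{bmatrix}-\eta E,\qquad
E=\begin{bmatrix}1&1\\1&1\end{bmatrix}.
\]
The quadratic form of $G(\xi)$ has the value $a_1+a_2$ at $[1\ {-1}]^T$, and $\det G(\xi)=a_1a_2-1-(a_1+a_2)\xi$. Also, $a_1+a_2>0$ means $\alpha(\mu_1)+\alpha(\mu_2)<\pi$. The addition formula for the cotangent therefore gives, for $0<\gamma<\pi$,
\begin{equation}\label{angle}
G(\cot\gamma)\succ0\iff\gamma>\alpha(\mu_1)+\alpha(\mu_2).
\end{equation}
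Thus $G(\xi_j)\succ0$ exactly when $j\notin J_\alpha$. Likewise, $G'(\eta_j)\succ0$ exactly when $j\notin J_\beta$.

Call a pair of nonzero vectors $(u,v)$ \textit{violating} if neither $X_1$ nor $X_2$ is positive definite. Let $\cN=(-\infty,0]^2$.

\begin{lemma}\label{support}
If there is a violating pair, then there is one supported on at most two indices.
\end{lemma}
\begin{proof}
If a nonempty finite sum of points of $\R^2$ lies in $\cN$, then so does a convex combination of at most two of them. To see this, move their average in the direction $(-1,-1)$ until it reaches the boundary of their convex hull.

Let $(u,v)$ be violating. Note that $t_1,t_2$ depend only on $u$, and $s_1,s_2$ only on $v$. Suppose first that each of $X_1,X_2$ has a nonpositive diagonal entry. If $t_1,t_2\leq0$, the observation above gives $u'\neq0$, supported on at most two indices, with the same property; then $(u',u')$ is violating. If $t_2,s_1\leq0$, then $a_1\leq\xi_j$ and $b_2\leq\eta_k$ for some $j,k$, and $(e_j,e_k)$ is violating. The other two possibilities are symmetric to these.

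In general, choose nonzero $y_1,y_2\in\C^2$ with $y_i^*X_iy_i\leq0$ for $i=1,2$. Apply the observation to the contributions in \eqref{X12} of the indices with $D_j\neq0$. It gives $(u',v')\neq(0,0)$, supported on at most two indices, that satisfies the same two inequalities. We are done unless one of $u',v'$ is zero, say $v'=0$. For each $i$, either the first entry of $y_i$ is nonzero, and then $t_i\leq0$ for $u'$, or it is zero, and then $s_i\leq0$ for $v$. So the previous paragraph applies to $(u',v)$.
\end{proof}

\begin{proposition}\label{side}
Condition \eqref{S} holds if and only if $[\lambda_1,\lambda_2]$ blocks $(\mu_1,\mu_2)$.
\end{proposition}
\begin{proof}
If $j\in J_\alpha\cap J_\beta$, then $(e_j,e_j)$ is violating. So assume $J_\alpha\cap J_\beta=\varnothing$. By \eqref{X12}, the support of a violating pair meets both $J_\alpha$ and $J_\beta$. Fix $j\in J_\alpha$ and $k\in J_\beta$. By Lemma \ref{support}, it suffices to prove that \eqref{sideineq} is solvable exactly when no violating pair is supported on $\{j,k\}$.

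For nonzero $u,v$ supported on $\{j,k\}$,
\[
X_2=\big[D_jG(\xi_k)D_j^*+D_kG(\xi_k)D_k^*\big]-(\xi_j-\xi_k)D_jED_j^*.
\]
The bracket is positive definite and the last term has rank at most one. So $X_2$ has a positive eigenvalue, and $X_2\succ0$ is equivalent to $\det X_2>0$. The same holds for $X_1$. Define the real-linear function
\[
\psi_\theta(p,q,p',q',\zeta)=pF_j+qF_k+p'P_{jk}+q'P_{kj}-2\re(\zeta R_{jk})
\]
on $\R^4\times\C$, and let $\Psi=(\psi_0,\psi_1)$. Expanding the determinants gives
\[
(\det X_1,\det X_2)=\Psi(t_js_j,\ t_ks_k,\ t_js_k,\ t_ks_j,\ c_j\overline{c_k}).
\]
The arguments that occur here are exactly the nonzero tuples with $p,q,p',q'\geq0$ and $pq=p'q'=|\zeta|^2$; call them \textit{realizable}. They lie in the closed convex cone
\[
\cK=\{(p,q,p',q',\zeta):\ p,q,p',q'\geq0,\ pq\geq|\zeta|^2,\ p'q'\geq|\zeta|^2\}.
\]
By the arithmetic--geometric mean inequality, \eqref{sideineq} says precisely that $\psi_\theta>0$ on $\cK\setminus\{0\}$. Hence it excludes violating pairs on $\{j,k\}$.

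Conversely, suppose that $\Psi$ sends no realizable tuple into $\cN$. The identity $P_{jk}+P_{kj}=F_j+F_k+2\re R_{jk}$ shows that, for $p,q\geq0$ with $p+q=1$,
\begin{equation}\label{faces}
\begin{aligned}
\Psi(p,q,0,0,0)&=\Psi(p^2,q^2,pq,pq,pq)\notin\cN,\\
\Psi(0,0,p,q,0)&=\Psi(pq,pq,p^2,q^2,-pq)\notin\cN.
\end{aligned}
\end{equation}
Assume that $\Psi$ sends some nonzero tuple in $\cK$ into $\cN$. By \eqref{faces}, every such tuple has $(p,q)\neq0$ and $(p',q')\neq0$. The linear map $(p,q)\mapsto\Psi(p,q,0,0,0)$ of $\R^2$ is singular or onto, so it sends some nonzero vector into $\cN$. By \eqref{faces}, this vector has a negative entry. Moving $(p,q)$ in its direction, we reach $pq=|\zeta|^2$ with $p,q\geq0$. The new tuple is still a nonzero element of $\cK$ with image in $\cN$. Doing the same with $(p',q')$ produces a realizable tuple with image in $\cN$, a contradiction.

Thus the compact convex set $\Psi(\cK\cap\{p+q+p'+q'=1\})$ is disjoint from $\cN$. Separating the two sets gives $\theta\in[0,1]$ with $\psi_\theta=(1-\theta)\psi_0+\theta\psi_1>0$ on $\cK\setminus\{0\}$.
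\end{proof}

\section{Proof of the main result}

\begin{lemma}\label{pivot}
Let $h$ be affine with $h_1<0$, $h_2=0$ and $h_j>0$ for $j\geq3$. For $t\in\R^n$ put
\[
\varphi(t)=\sum_{j\neq2}\frac{|\lambda_j-\lambda_2|^2}{h_j}\,t_j.
\]
\begin{enumerate}
\item[(i)] Suppose $\varphi(t)<0$ and $\sum_jc_j=\sum_jc_j\lambda_j=0$, and suppose $t_j,s_j\geq0$ and $|c_j|^2=t_js_j$ for $j\geq3$. Then $t_1>0$, and for some $\kappa\in[0,1)$,
\[
|h_1|\,|c_1|^2/t_1\leq\kappa\sum_{j\geq3}h_js_j.
\]
\item[(ii)] If $t\in\cC$ and $\varphi(t)\geq0$, then $h\leq0$ at some point of $\cB(t)$.
\item[(iii)] $\varphi(\rho)\geq0$ for every exchange vector $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_j=\lambda_j-\lambda_2$ and $\tau(t)=\sum_{j\geq3}t_j|d_j|^2/h_j$, so that $\varphi(t)=\tau(t)-t_1|d_1|^2/|h_1|$.

(i) Since $\tau(t)\geq0$, we have $t_1>0$. As $c_1d_1=-\sum_{j\geq3}c_jd_j$, the Cauchy--Schwarz inequality gives $|c_1d_1|^2\leq\tau(t)\sum_{j\geq3}h_js_j$. Take $\kappa=\tau(t)|h_1|/(t_1|d_1|^2)$.

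(ii) If $t_1=0$ or $t_2=0$, use \eqref{union}. Otherwise $\tau(t)\geq t_1|d_1|^2/|h_1|>0$. Put $v_j=\sqrt{t_j}\,d_j/h_j$ for $j\geq3$. Since $\lambda_1\neq\lambda_2$, we can choose $v_1,v_2$ so that $v\in\cV_t$. Then $\sqrt{t_1}\,\overline{v_1}d_1=-\tau(t)$, so $v\neq0$ and
\[
\sum_jh_j|v_j|^2=\tau(t)-\frac{|h_1|\tau(t)^2}{t_1|d_1|^2}\leq0.
\]

(iii) We have $\rho_1|h_1|=\sum_{j\geq3}\rho_jh_j\geq0$ and $\rho_1d_1=-\sum_{j\geq3}\rho_jd_j$. By Cauchy--Schwarz, $\rho_1^2|d_1|^2\leq\rho_1|h_1|\tau(\rho)$. This proves the claim if $\rho_1>0$, and the claim is clear if $\rho_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A blocked pair is not a $2$-Ritz set, by Lemma \ref{certificate} and Proposition \ref{side}. Conversely, suppose that $\mu_2\notin\cB_A(\mu_1)$ and that no corner blocks $(\mu_1,\mu_2)$. We shall find a simple side that satisfies \eqref{S}. Note that $\mu_2$ is not an eigenvalue, since an interior eigenvalue $\lambda_j$ has $Q_j=W(A)$ and so lies in $\cB_A(\mu_1)$.

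Let $\mathcal H$ be the plane of affine functions that vanish at $\mu_2$. For $t\in\cC$ let
\[
H(t)=\{h\in\mathcal H:\ h>0\text{ on }\cB(t)\}.
\]
As $\cB(t)$ is nonempty, compact, convex and misses $\mu_2$, the set $H(t)$ is nonempty, open and convex. Every $h\in H(t)$ is negative at some eigenvalue, because $\mu_2$ is an interior point. Moreover $h_j\leq0$ for at most two indices $j$, because $\cV_t$ contains a nonzero vector supported on any three given indices. Put
\[
U_i=\{t\in\cC:\ \text{some }h\in H(t)\text{ is positive on }Q_i\}.
\]
By \eqref{open}, $U_i$ is open in $\cC$. By \eqref{union}, $t_i>0$ on $U_i$. By Proposition \ref{corner}, $U_i\neq\cC$.

Suppose two indices have been chosen and labelled $1,2$. Up to a positive factor, at most one $h\in\mathcal H$ satisfies the hypothesis of Lemma \ref{pivot}. If there is one, let $Z_1=\{t\in\Delta:\varphi(t)\geq0\}$; otherwise let $Z_1=\Delta$. Define $Z_2$ by interchanging the indices $1$ and $2$, and put $Z=Z_1\cap Z_2$. These convex sets have the following properties, and also those obtained by interchanging $1$ and $2$.
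\begin{enumerate}
\item[(Z1)] $\cC\setminus Z_1\subseteq U_1$.
\item[(Z2)] If $t\in\cC\cap Z_1$, then no $h\in H(t)$ has $h_1\leq0$ and $h_2=0$.
\item[(Z3)] $Z_1+\rho\subseteq Z_1$ for every exchange vector $\rho$.
\end{enumerate}
For (Z1), let $t\in\cC\setminus Z_1$ and let $h$ be the function that defines $Z_1$. Lemma \ref{pivot}(i) shows that $h>0$ on $\cB(t)\setminus\{\lambda_2\}$. Adding a small multiple of an element of $\mathcal H$ that is positive at $\lambda_2$, we get a function positive on $\cB(t)\cup Q_1$. For (Z2), such an $h$ would have $h_j>0$ for $j\geq3$, and hence $h_1<0$; this contradicts Lemma \ref{pivot}(ii). Property (Z3) is Lemma \ref{pivot}(iii).

Let $\Omega=\{h\in\mathcal H:h_1<0,\ h_2<0\}$. We claim that the two indices can be chosen so that
\begin{equation}\label{claim}
[\lambda_1,\lambda_2]\text{ is a simple side},\qquad Z\subseteq\cC,\qquad H(t)\subseteq\Omega\ \text{ for all }t\in Z.
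\end{equation}

\medskip
\noindent\textbf{Case 1}: some $t^0\in\cC$ lies in no $U_i$.

Choose $h\in H(t^0)$ that vanishes at no eigenvalue. It is negative at exactly two indices, which we label $1,2$. Then $H(t^0)$ meets $\Omega$, and $t^0\in Z$ by (Z1). For $t\in\cC\cap Z$, property (Z2) says that $H(t)$ misses the boundary of $\Omega$. So $H(t)$ lies either in $\Omega$ or in the complement of $\overline\Omega$. By \eqref{open}, each alternative defines an open subset of the convex set $\cC\cap Z$. The first holds at $t^0$, and hence throughout.

By \eqref{union}, it follows that $t_1,t_2>0$ on $\cC\cap Z$. Thus $\cC\cap Z$ is open and closed in $Z$, and so $Z\subseteq\cC$. In particular $Z$ is bounded and nonempty. By (Z3) there is no exchange vector, and Lemma \ref{exchange} completes the proof of \eqref{claim}.

\medskip
\noindent\textbf{Case 2}: the sets $U_i$ cover $\cC$.

No $U_i$ equals $\cC$. So at least two of them, say $U_1$ and $U_2$, are nonempty, and $\cC$ is not a single point; in particular $n\geq4$. Now $\mu_2\notin Q_1\cup Q_2$. Lemma \ref{two}, applied to $\mu_2$, shows that $[\lambda_1,\lambda_2]$ is a simple side and that $\mu_2\in Q_j$ for all $j\geq3$. Hence $\cC=U_1\cup U_2$. We prove \eqref{claim} by showing $Z=\varnothing$.

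Let $t\in U_1\cap U_2$. Then $H(t)$ contains two functions that are positive at $\lambda_3,\ldots,\lambda_n$ and have opposite signs at $\lambda_2$. A convex combination of them vanishes at $\lambda_2$, and it must be negative at $\lambda_1$. By (Z2), $t\notin Z_1$. Therefore $U_1$ and $U_2$ split the convex set $\cC\cap Z_1$ into two disjoint open parts. By (Z1), this set contains $\cC\setminus U_1\neq\varnothing$. Using the same argument for $Z_2$, we conclude that
\[
\varnothing\neq\cC\cap Z_1\subseteq U_2\setminus U_1,\qquad \varnothing\neq\cC\cap Z_2\subseteq U_1\setminus U_2.
\]
In particular $\cC\cap Z=\varnothing$.

Suppose $t^*\in Z$. A segment from a point of $\cC\cap Z_1$ to $t^*$ lies in $Z_1$ and leaves $\cC$ at a point $p\in U_2$. As $p_2>0$, we must have $p_1=0$ and $t_1^*<0$. Similarly $t^*_2<0$, and there is $q\in\cC$ with $q_1>0$ and $q_2=0$. Some convex combination of $p,q,t^*$ has its first two entries equal to zero. It lies in $\cC$ but not in $U_1\cup U_2$, a contradiction. This proves \eqref{claim}.

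\medskip
It remains to deduce \eqref{S}. Let $u,v\in\C^{n-2}$ be nonzero, let $X_3,\ldots,X_n$ be given by \eqref{Xj}, and let $X_1,X_2$ be given by \eqref{lin}. Under (A1) and (A2), we have $\im\mu_1\sum_jt_j=\sum_{j\geq3}t_j\im\lambda_j>0$. We may therefore scale $u$ so that $t\in\Delta$. By \eqref{lin}, $\sum_jh_js_j=0$ for every $h\in\mathcal H$.

If $t\notin Z_1$, let $h$ be the function that defines $Z_1$. Then $|h_1|s_1=\sum_{j\geq3}h_js_j>0$. Lemma \ref{pivot}(i) gives $t_1>0$ and $|c_1|^2<t_1s_1$, that is, $X_1\succ0$. In the same way, $t\notin Z_2$ gives $X_2\succ0$.

If $t\in Z$, then by \eqref{claim} we have $t\in\cC$, there is $h\in H(t)\cap\Omega$, and $t_1,t_2>0$. Put $\tilde v_j=\overline{c_j}/\sqrt{t_j}$ when $t_j>0$, and $\tilde v_j=\sqrt{s_j}$ otherwise. Then $0\neq\tilde v\in\cV_t$ and $|\tilde v_j|^2=s_j$ for $j\geq3$. Hence
\[
0<\sum_jh_j\big(|\tilde v_j|^2-s_j\big)=|h_1|\frac{\det X_1}{t_1}+|h_2|\frac{\det X_2}{t_2},
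\]
and so $X_1\succ0$ or $X_2\succ0$. Thus \eqref{S} holds, and the side blocks $(\mu_1,\mu_2)$ by Proposition \ref{side}.
\end{proof}

When the eigenvalues are the vertices of a convex polygon, the test involves only four consecutive eigenvalues at a time.

\begin{corollary}\label{convexposition}
Let $\lambda_1,\ldots,\lambda_n$, $n\geq4$, be the vertices of a convex $n$-gon in cyclic order, and let $\mu_1,\mu_2\in\Int W(A)$. Then $\mu_2\notin\cB_A(\mu_1)$ if and only if some side $[\lambda_i,\lambda_{i+1}]$ satisfies Definition \ref{defside} with $J_\alpha$ and $J_\beta$ restricted to $\{i-1,i+2\}$ (indices modulo $n$).
\end{corollary}
\begin{proof}
Suppose the corner $\lambda_1$ blocks. Then $\mu_1$ is interior to $T=\conv\{\lambda_n,\lambda_1,\lambda_2\}$; let $w$ be its isogonal conjugate in $T$. By Lemma \ref{certificate}, $\mu_2\in T\setminus\conv\{\lambda_n,w,\lambda_2\}$. Reversing the cyclic order if necessary, we get $\beta(\mu_2)<\beta(w)=\beta(\lambda_n)-\beta(\mu_1)$ for the side $[\lambda_1,\lambda_2]$. Then $J_\beta=\varnothing$, so this side blocks. By Theorem \ref{main}, only the sides need to be tested.

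It remains to show that the restricted condition for $[\lambda_1,\lambda_2]$ implies \eqref{S}. For $3<j<n$, the diagonal $[\lambda_1,\lambda_j]$ crosses $[\lambda_3,\lambda_n]$. The map $z\mapsto(\cot\alpha(z),\cot\beta(z))$ is projective, so there is $p\in[0,1]$ with $\xi_j=p\xi_3+(1-p)\xi_n$ and $\eta_j\leq p\eta_3+(1-p)\eta_n$. In \eqref{X12}, replace each such $\lambda_j$ by a copy of $\lambda_3$ and a copy of $\lambda_n$, with matrices $\sqrt p\,D_j$ and $\sqrt{1-p}\,D_j$. This preserves $X_2$ and does not increase $X_1$. The new list of eigenvalues satisfies \eqref{S} by Proposition \ref{side}, and hence so does the original one.
\end{proof}

\section{$\conv[\cB_A(\mu_1)]$ and $\cR_A(\mu_1)$}

The proof of the next lemma follows the Cauchy--Schwarz argument of \cite[Proposition 5.5]{DW}.

\begin{lemma}\label{twoneg}
Let $\mu_1\in\Int W(A)$. If $h$ is affine, $h\geq0$ on $\cR_A(\mu_1)$, and $h_1,h_2<0$, then $h\geq0$ on $\cB_A(\mu_1)$.
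\end{lemma}
\begin{proof}
Since $\lambda_1,\lambda_2\notin\cR_A(\mu_1)$, Lemma \ref{two} applies. Let $t=\sum_{j\geq3}p_jr^{(j)}\in\cC$, let $v\in\cV_t$, and put $c_l=\sqrt{t_l}\,\overline{v_l}$. Write $c=\sum_{j:\,p_j>0}c^{(j)}$, where $c^{(j)}$ is supported on $\{1,2,j\}$, satisfies the last two equations in \eqref{lin}, and has $c^{(j)}_j=c_j$. By the theorem of Carden and Hansen,
\[
\sum_{l\in\{1,2,j\}}h_l\frac{|c^{(j)}_l|^2}{p_jr^{(j)}_l}
\]
is a nonnegative multiple of the value of $h$ at the isogonal conjugate of $\mu_1$ in $\conv\{\lambda_1,\lambda_2,\lambda_j\}$. It is therefore nonnegative. For $l=1,2$, Cauchy--Schwarz gives
\[
|v_l|^2=\frac{|c_l|^2}{t_l}\leq\sum_{j:\,p_j>0}\frac{|c_l^{(j)}|^2}{p_jr_l^{(j)}}.
\]
If $p_j=0$, then $\mu_1\in Q_j$, so $h_j\geq0$. Summing over $j$ yields $\sum_lh_l|v_l|^2\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Let $\mu\in\conv[\cB_A(\mu_1)]$. No corner blocks $(\mu_1,\mu)$, by Lemma \ref{certificate}. If $\conv\{\mu,\lambda_i,\lambda_j\}$ missed $\cR_A(\mu_1)$, an affine function strictly separating these sets would contradict Lemma \ref{twoneg}.

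Now let $\mu\notin\conv[\cB_A(\mu_1)]$, and choose an affine $h$ with $h(\mu)=0$ and $h>0$ on $\cB_A(\mu_1)$. If $h_i,h_j\leq0$ for some $i\neq j$, then $\conv\{\mu,\lambda_i,\lambda_j\}$ misses $\cR_A(\mu_1)$. Otherwise $h>0$ on some $Q_i$. If $\mu\neq\lambda_i$, then $\lambda_i$ blocks $(\mu_1,\mu)$ by Proposition \ref{corner}. If $\mu=\lambda_i$, apply that proposition to $h-\varepsilon$, for small $\varepsilon>0$, and to a point of $W(A)$ where this function vanishes. The resulting triple also blocks $(\mu_1,\lambda_i)$, since its functions equal $-1$ at $\lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygon}(i)]
Assume the condition on the eigenvalues. By Theorem \ref{main}(i), we may take $\mu_1\in\Int W(A)$. We must show that an affine function $f$ that is nonnegative on $\cR_A(\mu_1)$ is nonnegative on $\cB_A(\mu_1)$. This is clear if $f$ is negative at no eigenvalue, and it is Lemma \ref{twoneg} if $f$ is negative at two or more. So let $f(\lambda_1)<0$ and $f\geq0$ on $Q_1$.

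Then $\mu_1\notin Q_1$, so $\lambda_1$ is a corner of multiplicity one. Let $\lambda_2,\lambda_3$ be the eigenvalues nearest to it on the two sides of $W(A)$ that meet there, and let $T=\conv\{\lambda_1,\lambda_2,\lambda_3\}$. No extreme point of $Q_1$ is interior to $T$. Hence the line through $\lambda_2,\lambda_3$ separates $Q_1$ from $\lambda_1$, and $W(A)=T\cup Q_1$. In particular $\mu_1\in\Int T$. Let $w$ be its isogonal conjugate in $T$.

Normalize so that $\lambda_3=0$, $\lambda_1=1$, and $W(A)$ lies in the closed upper half-plane. For $z=x+\ii y$ put
\[
g(z)=y\cot(\arg\mu_1)-x,\qquad h(z)=y\cot(\arg w)-x,\qquad \ell(z)=-z.
\]
These functions equal $-1$ at $\lambda_1$, and $g(\mu_1)=h(w)=0$. Let $j\neq1$. If $\lambda_j$ is real, then $L(\lambda_j)=|\lambda_j|E\succeq0$. Otherwise $\arg\lambda_j\geq\arg\lambda_2=\arg\mu_1+\arg w$, and $L(\lambda_j)\succeq0$ by \eqref{angle} and continuity. Lemma \ref{certificate} shows that $\cB_A(\mu_1)$ lies in the closed half-plane, bounded by the line through $\lambda_3$ and $w$, that omits $\lambda_1$. The same holds for the line through $\lambda_2$ and $w$. Thus $\cB_A(\mu_1)\subseteq Q_1\cup\conv\{w,\lambda_2,\lambda_3\}$, and $f\geq0$ on this set.

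Conversely, let $\lambda_2\in\Int W(A)$ be an extreme point of $Q_1$. Then $\lambda_1\notin Q_1$. Also $Q_1$ is not contained in a line, for otherwise it would lie in $\partial W(A)$. Let $[\lambda_2,\lambda_3]$ be a side of $Q_1$, and let $h\neq0$ be affine, zero on this side and nonnegative on $Q_1$. As $\lambda_2$ is interior to $W(A)$, we have $h_1<0$. For small $\varepsilon>0$, the point $\mu_1=\lambda_1+\varepsilon(\lambda_2-\lambda_1)$ lies in $\Int W(A)\setminus Q_1$.

A triangle of eigenvalues with $\mu_1$ in its interior has vertices $\lambda_1,\lambda_j,\lambda_k$, where $\lambda_j,\lambda_k$ lie strictly on opposite sides of the line through $\lambda_1,\lambda_2$. They are not both on $[\lambda_2,\lambda_3]$, so $h>0$ on the open segment $(\lambda_j,\lambda_k)$. The weights of $\lambda_j$ and $\lambda_k$ in $\mu_1$ are fixed positive multiples of $\varepsilon$. By \eqref{isog}, the isogonal conjugate of $\mu_1$ tends to a point of $(\lambda_j,\lambda_k)$ as $\varepsilon\to0$. Hence $h\geq0$ on $\cR_A(\mu_1)$ for small $\varepsilon$.

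On the other hand, $\mu_1$ is an interior point, so some $t\in\cC$ has all entries positive. The space $\cV_t$ contains a unit vector $v$ supported on $\{1,2,3\}$, and $v_1\neq0$ because $\lambda_2\neq\lambda_3$. Then $h(v^*Av)=h_1|v_1|^2<0$, so \eqref{dw} fails.
\end{proof}

For part (ii) we adapt the classical argument that a corner of a numerical range is an eigenvalue \cite{Do}.

\begin{proof}[Proof of Theorem \ref{polygon}(ii)]
Suppose $\conv[\cB_A(\mu_1)]$ has finitely many extreme points, and let $w$ be one of them. We show that $w\in\cR_A(\mu_1)$. Write $w=v^*Av$ with $t\in\cC$ and a unit vector $v\in\cV_t$. Put $u=\sqrt t$ and $S=\{j:t_j>0\}$.

There are two linearly independent affine functions $h$ that vanish at $w$ and are nonnegative on $\cB(t)$. For each of them, the quadratic form of $\diag(h_1,\ldots,h_n)$ is nonnegative on $\cV_t$ and vanishes at $v$. Hence this matrix maps $v$ into the span of $u$ and $Au$. Taking complex linear combinations, we obtain polynomials $\ell_1,\ell_2$ of degree at most one with
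\[
(\lambda_j-w)v_j=\ell_1(\lambda_j)u_j,\qquad \overline{(\lambda_j-w)}\,v_j=\ell_2(\lambda_j)u_j\qquad\text{for all }j.
\]
If $w=\lambda_j$ for some $j\notin S$, then $w\in\cR_A(\mu_1)$. Otherwise $v$ is supported on $S$. If $\ell_1=0$, then $Av=wv$. Since $v\perp u$, the vector $v$ has at least two nonzero entries, so $w$ is a multiple eigenvalue and again $w\in\cR_A(\mu_1)$.

Let $\ell_1\neq0$. We have $|\ell_1(\lambda_j)|=|\ell_2(\lambda_j)|$ for $j\in S$. Unless $|\ell_1|=|\ell_2|$ identically, these $\lambda_j$ lie on a circle or a line. In the remaining case $\ell_2=\omega\ell_1$ with $|\omega|=1$, and each $\lambda_j$ with $j\in S$ is either the zero of $\ell_1$ or lies on the line $\overline{z-w}=\omega(z-w)$. In all cases, $A_S=\diag(\lambda_j)_{j\in S}$ has no eigenvalue interior to $W(A_S)$. Part (i) gives $w\in\cB_{A_S}(\mu_1)\subseteq\cR_{A_S}(\mu_1)\subseteq\cR_A(\mu_1)$.
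\end{proof}

\section{Concluding remarks}

Theorem \ref{main} characterizes the $2$-Ritz sets of every normal matrix. As an illustration, let the eigenvalues be $0,1,1+\ii,\ii$, and let $\mu_m=\frac12+\ii y_m$ be interior points. For the side $[0,1]$, put $\gamma=\arctan2y_1+\arctan2y_2$. This side blocks if $\gamma<\pi/4$, and it does not block if $\gamma\geq\pi/2$. In between, $J_\alpha=\{3\}$ and $J_\beta=\{4\}$, and by symmetry we may take $\theta=\frac12$. Condition \eqref{sideineq} then reads
\[
1-y_1-y_2>2(1+\sqrt2)\,y_1y_2.
\]

The theorem also gives information on larger compressions. For $2\leq k\leq n-2$, two numbers occur together in some $k$-Ritz set exactly when they form a $2$-Ritz set. One direction is Schur's theorem. For the other, append to an isometry $V\in\C^{n\times2}$ any $k-2$ orthonormal columns orthogonal to the ranges of $V$ and $AV$. We have not characterized the full $k$-Ritz sets for $3\leq k\leq n-2$, which is the other problem posed in \cite{DW}.

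\begin{thebibliography}{99}

\bibitem{Bu} Z. Bujanovi\'c, On the permissible arrangements of Ritz values for normal matrices in the complex plane, \textit{Linear Algebra Appl.} 438 (2013), 4606--4624.

\bibitem{CH} R. Carden and D. J. Hansen, Ritz values of normal matrices and Ceva's theorem, \textit{Linear Algebra Appl.} 438 (2013), 4114--4129.

\bibitem{DW} K. L. Dela Rosa and H. J. Woerdeman, Location of Ritz values in the numerical range of normal matrices, \textit{Linear Multilinear Algebra} 69 (2021), 2749--2778; arXiv:2004.05288.

\bibitem{DW2} K. L. Dela Rosa and H. J. Woerdeman, Continuity of submatrices and Ritz sets associated to a point in the numerical range, \textit{Linear Algebra Appl.} 624 (2021), 1--13.

\bibitem{Do} W. F. Donoghue, Jr., On the numerical range of a bounded operator, \textit{Michigan Math. J.} 4 (1957), 261--263.

\bibitem{FP} K. Fan and G. Pall, Imbedding conditions for Hermitian and normal matrices, \textit{Canad. J. Math.} 9 (1957), 298--304.

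\bibitem{HMP} J. Holbrook, N. Mudalige and R. Pereira, Normal matrix compressions, arXiv:1203.3908 (2012).

\bibitem{Ma} S. M. Malamud, Inverse spectral problem for normal matrices and the Gauss--Lucas theorem, \textit{Trans. Amer. Math. Soc.} 357 (2005), 4043--4064.

\bibitem{Me} G. Meurant, On the location of the Ritz values in the Arnoldi process, \textit{Electron. Trans. Numer. Anal.} 43 (2015), 188--212.

\bibitem{U} F. Uhlig, An inverse field of values problem, \textit{Inverse Problems} 24 (2008), 055019.

\end{thebibliography}

\end{document}
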